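# Volume-Law Entanglement across Every Non-Spatial Cut of a Hubbard Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entanglement of a fermionic state depends on how the modes are divided into subsystems. For the half-filled hypercubic Hubbard model, in any dimension and at any $U\neq0$, we determine which divisions allow sub-extensive entanglement at the ground-state energy density. They are exactly those that approach a region of the real lattice with a small boundary. In particular, every division of the reciprocal lattice into two macroscopic parts obeys a volume law.

---

A fermionic Fock space acquires a tensor-product structure once a set of modes is chosen, and different choices give different amounts of entanglement. Zanardi [1] proposed comparing these choices for lattice models. For the Hubbard dimer he found that repulsion lowers the entanglement of the real-lattice decomposition and creates entanglement in the reciprocal one.

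The single-site entanglement of the infinite chain was later obtained from the Bethe ansatz [2]. The entanglement of large sets of modes has practical importance as well. It limits the density-matrix renormalization group in momentum space [3], and orbital optimization tries to reduce it [4]. Ehlers, Sólyom, Legeza and Noack [5] found numerically that momentum-space block entropies of the Hubbard model grow like the volume. Perturbation theory gives the same scaling for field theories [6] and, to all orders, for thin momentum shells in Fermi systems [7]. These results concern the plane-wave basis and are numerical or perturbative.

In this paper we prove the volume law at every nonzero coupling, and we decide for all Bogoliubov transformations at once when it can be avoided. Nothing is assumed about gaps, clustering or magnetic order.

The proof starts from Lieb's spin-reflection positivity [8]. Very recently Fauseweh [9] applied it to low-energy states in order to exclude superconductivity at half filling. Conditioning on the order parameter, rotating it onto an axis, and bounding other correlations by its transverse part all appear in his work, and statement (E) below is a variant of his key estimate. Inequalities of this type go back to Refs. [10]. We also use the conditioning method of Refs. [11]. The new ingredient is an indecomposability property of the four-point function, which excludes all non-spatial cuts together.

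*Modes and Cuts.* Let $\Lambda=\{1,\dots,\ell\}^d$ have $L=\ell^d$ sites, with $\ell\ge2$ and open or periodic boundary conditions. With $K=-\sum_{\langle xy\rangle}(c_x^\dagger c_y+c_y^\dagger c_x)$, the Hamiltonian is

$$H=K_\uparrow+K_\downarrow+U\sum_x\left(n_{x\uparrow}-\tfrac12\right)\left(n_{x\downarrow}-\tfrac12\right).\tag{1}$$

Its lowest eigenvalue in Fock space is $E_0$. For even $\ell$ it is attained at half filling [8,9]. State vectors $\Phi$ are always normalized and have definite fermion parity.

Each site has four Majorana operators, $c+c^\dagger$ and $i(c^\dagger-c)$ for the two spins. We call them $\gamma_i$, with $i=(x,a)$, and put $\gamma(f)=\sum_if_i\gamma_i$. A *cut* is an orthogonal projection $P$ of even rank on $\mathbb R^{4L}$. The operators $\gamma(Pf)$ generate a full matrix algebra $\mathcal A_P$, and $S_P(\Phi)$ is the von Neumann entropy of $\Phi$ restricted to it.

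Any set of modes, taken after any Bogoliubov transformation, defines a cut. Then $S_P$ is its entanglement with the other modes, in an occupation-number representation that lists it first.

Define the weight of a cut at a site, and its *area*, by

$$\tau_x=\frac14\sum_{a=1}^4P_{(x,a),(x,a)},\qquad D(P)=\sum_{\langle xy\rangle}\big[\tau_x(1-\tau_y)+\tau_y(1-\tau_x)\big].\tag{2}$$

For a region of the real lattice, $D$ counts the bonds leaving it.

**Theorem.** *Fix $d\ge1$ and $U\ne0$.*

*(a) For every $\delta>0$ there are $c>0$ and $\ell_0$ such that, for all $\ell\ge\ell_0$, all cuts with $D(P)\ge\delta L$ and all $\Phi$,*

$$S_P(\Phi)+\langle H\rangle_\Phi-E_0\ \ge\ cL.\tag{3}$$

*(b) Every cut admits a vector $\Phi$ with $S_P(\Phi)=0$ and $\langle H\rangle_\Phi-E_0\le C\sqrt{L\,D(P)}$, where $C=C(d,U)$.*

Thus a sequence of cuts admits states of energy $E_0+o(L)$ and entanglement $o(L)$ if and only if $D(P)=o(L)$.

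One elementary bound will be used repeatedly. Let $\hat O=\sum_xO_x$ be a sum of even, uniformly bounded terms of uniformly finite range. Then

$$\|[\hat O,\gamma(f)]\|\le C\|f\|_2.\tag{4}$$

Indeed, the operators $Z_i=[\hat O,\gamma_i]$ are odd and local. For $Z=\sum f_iZ_i$ one has $Z^\dagger Z\le\sum_{ij}\bar f_if_j\{Z_i^\dagger,Z_j\}$, and the anticommutators vanish beyond a fixed distance.

*Spatial Cuts.* We first prove (b). Let $X=\{x:\tau_x>1/2\}$. The term of a bond $\langle xy\rangle$ in Eq. (2) is at least $\min(\tau_x,1-\tau_x)$, and it is at least $1/2$ if the bond leaves $X$. Hence

$$|\partial X|\le2D,\qquad \|P-1_X\|_{\rm HS}^2=4\sum_x\min(\tau_x,1-\tau_x)\le8D.\tag{5}$$

A cut of small area is therefore close to a region with a small boundary.

The ranks of $P$ and $1_X$ also differ by at most $8D$. Moving at most $4D$ spin orbitals from one side to the other gives a cut $P_0$ with the rank of $P$ and with $\|P-P_0\|^2_{\rm HS}\le CD$. Only $O(D)$ terms of $H$ couple the two sides of $P_0$. Deleting them, we find a product vector of energy at most $E_0+CD$.

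Now $P_0$ is carried to $P$ by at most $2L$ plane rotations through the principal angles $\theta_j\in[0,\pi/2]$, where $2\sum_j\sin^2\theta_j=\|P-P_0\|_{\rm HS}^2$. Each rotation is implemented by a unitary $\exp[\theta_j\gamma(f)\gamma(f')/2]$, which by (4) changes the energy by at most $C\theta_j$. Since $\sum_j\theta_j\le C\sqrt{LD}$ and $D\le dL$, (b) follows.

*Infinite Lattice.* The proof of (a) is by contradiction, in the thermodynamic limit. Boundary bonds contribute $o(L)$, so we take open boundaries. The map $c_{x\downarrow}\to(-1)^xc_{x\downarrow}^\dagger$, with $(-1)^x$ the sublattice sign, reverses $U$ and preserves all $\tau_x$. We may therefore assume

$$H=K_\uparrow+K_\downarrow-g\sum_xs_{x\uparrow}s_{x\downarrow},\qquad s_x=2n_x-1,\quad g=|U|/4.$$

On a cube $Q$ of side $R$, the usual cutting argument gives $E_0(Q)=e_0|Q|+O(R^{d-1})$. Every translation-invariant state on $\mathbb Z^d$ has energy density at least $e_0$. We call it *minimal* if it is even and equality holds. A product of Hubbard dimers shows that

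$$e_0\le-\sqrt{1+g^2}<-g.\tag{6}$$

A *minimal ensemble* is a random even state $\varphi$ whose law is translation invariant and whose mean $\mathbb E\varphi$ is minimal. A single minimal state is a special case.

Almost surely (a.s.) such a $\varphi$ is *stationary*, meaning that $\varphi([H,O])=0$ for all local even $O$. To see this, take $O$ Hermitian, with translates $O_x$, and put $a_x=\varphi(i[H,O_x])$. Evolve $\varphi$ under the finite-range interaction $\sum_xa_xO_x$. The law stays translation invariant, and the initial derivative of the mean energy density is $-\mathbb E a_0^2$. Minimality forces $a_0=0$.

*Spin Reflection.* Let $\mathcal B$ be the algebra of number-conserving polynomials in the spinless operators $\sum f_xc_x$ and $\sum f_xc_x^\dagger$, with $f$ square summable. Let $\mathcal B_0$ be its local part and $\mathcal B_Q$ the part supported in $Q$. Each $X\in\mathcal B$ has two copies $X_\uparrow$ and $X_\downarrow$. A bar denotes complex conjugation in the site basis, and $|X|^2=X^\dagger X$.

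As in Ref. [8], vectors on $Q$ are matrices $W$ on the spinless Fock space, with $X_\uparrow W=XW$ and $\bar X_\downarrow W=WX^\dagger$. For a positive functional $\psi=\sum_j\langle W_j,\,\cdot\,W_j\rangle$ put

$$\rho=\sum_jW_jW_j^\dagger,\qquad\sigma=\sum_jW_j^\dagger W_j,\qquad\mathcal E(X)=\sigma^{-1/2}\sum_jW_j^\dagger XW_j\,\sigma^{-1/2}.$$

We first average $\psi$ over the phases of the two species. This does not change $\psi(X_\uparrow Y_\downarrow)$ for $X,Y\in\mathcal B_Q$, and it ensures $\rho,\sigma\in\mathcal B_Q$. With $\langle Y,X\rangle_\sigma=\mathrm{Tr}(\sigma^{1/2}Y^\dagger\sigma^{1/2}X)$ one has

$$\psi(X_\uparrow\bar Y_\downarrow)=\langle Y,\mathcal EX\rangle_\sigma .$$

We use two forms of Lieb's concavity theorem [12]. First, $\sigma\mapsto\|X\|_\sigma^2$ is concave and homogeneous, hence superadditive. Second, $\|\mathcal EX\|_\sigma\le\|X\|_\rho$ whenever $\mathcal E$ is unital and completely positive and $\mathrm{Tr}\,\sigma\mathcal E(\cdot)=\mathrm{Tr}\,\rho(\cdot)$. The second form applies to the map above. It also shows that $\|X\|_\sigma$ and $\|X\|_\rho$ do not increase when $Q$ is enlarged.

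The Cauchy–Schwarz inequality and the expansion of $\|s_x-\mathcal Es_x\|_\sigma^2$ now give

$$|\psi(X_\uparrow\bar X_\downarrow)|\le\tfrac12\big(\|X\|_\rho^2+\|X\|_\sigma^2\big),\tag{7}$$

$$\psi(H_Q)\ge\tfrac12\big[E(\rho)+E(\sigma)\big]+\frac g2\sum_{x\in Q}\|s_x-\mathcal Es_x\|_\sigma^2.\tag{8}$$

In (8), $\psi$ is normalized, and $E(\sigma)=2\,\mathrm{Tr}\,K\sigma-g\sum_x\|s_x\|_\sigma^2\ge E_0(Q)$ is the energy of the vector $W=\sigma^{1/2}$. For singular $\sigma$, both (7) and (8) without its last term hold by continuity.

We draw four consequences.

**(A)** *If $\omega$ is minimal, then for each $x$ there are $Y_k\in\mathcal B_0$ with $\omega(|s_{x\uparrow}-Y_{k\downarrow}|^2)\le2^{-k}$.*

*Proof.* Let $\epsilon=1/R\le1/2$. Let $\mathcal D$ be the channel that conjugates by each $s_{x\downarrow}$, $x\in Q$, independently with probability $\epsilon$. Put $\psi=(1-\epsilon)\,\omega\circ\mathcal D+\epsilon\,\mathrm{tr}$, where $\mathrm{tr}$ is the tracial state. Then $\sigma$ is invertible, $s_x\sigma s_x\le\sigma/\epsilon$ for all $x\in Q$, and $\psi(H_Q)\le E_0(Q)+C\epsilon|Q|$. By (8) there is a site at which $G=s-\mathcal Es$ satisfies $\|G\|_\sigma^2\le C\epsilon$.

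Write $w=\sigma^{1/2}$ and $w'=sws$. Operator monotonicity of the square root gives $w'\le\epsilon^{-1/2}w$. By the Cauchy–Schwarz inequality,

$$|1-\mathrm{Tr}\,\sigma s\,\mathcal E(s)|^2=|\mathrm{Tr}\,sw'Gw|^2\le\mathrm{Tr}(sw'sw)\,\mathrm{Tr}(Gw'Gw)\le\epsilon^{-1/2}\|G\|^2_\sigma\le C\epsilon^{1/2}.$$

Let $Z_\downarrow$ be right multiplication by $w^{-1}sw$. Then

$$\psi(|s_\uparrow-Z_\downarrow|^2)=2-2\,\mathrm{Re}\,\mathrm{Tr}\,\sigma s\,\mathcal E(s)\le C\epsilon^{1/4}.$$

Since $\mathcal D(|O|^2)\ge|\mathcal DO|^2$ and $\mathcal Ds_\uparrow=s_\uparrow$, we get $\omega(|s_\uparrow-\mathcal DZ_\downarrow|^2)\le2C\epsilon^{1/4}$. Translate the site to $x$ and let $R\to\infty$. ∎

**(B)** *Let $\psi$ be a linear combination of stationary states. Suppose that for each $x$ one sequence $Y_k\in\mathcal B_0$ makes the expectation of $|s_{x\uparrow}-Y_{k\downarrow}|^2$ tend to zero in all of these states. Then*

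$$\mathcal N_\psi=\{X\in\mathcal B:\ \psi(X_\uparrow Y_\downarrow)=0\ \text{ for all }Y\in\mathcal B_0\}$$

*is a two-sided ideal of $\mathcal B$.*

*Proof.* Let $X\in\mathcal N_\psi$. Then $\psi((Xs_x)_\uparrow Y_\downarrow)=\lim_k\psi(X_\uparrow(YY_k)_\downarrow)=0$, so $Xs_x\in\mathcal N_\psi$. Using $Y_k^\dagger$ on the left gives $s_xX\in\mathcal N_\psi$. Stationarity reads

$$\psi([K,X]_\uparrow Y_\downarrow)=-\psi(X_\uparrow[K,Y]_\downarrow)+g\sum_z\psi\big((s_zX)_\uparrow(s_zY)_\downarrow-(Xs_z)_\uparrow(Ys_z)_\downarrow\big).$$

This identity extends from local $X$ to $\mathcal B$, because (4) holds uniformly for all partial sums of $H$. Its right side vanishes, so $[K,X]\in\mathcal N_\psi$.

Hence $[K,s_x]X=[K,s_xX]-s_x[K,X]$ lies in $\mathcal N_\psi$, and likewise $X[K,s_x]$. The operators $s_x$ and $[K,s_x]$ generate $\mathcal B_0$, since $n_x[[K,n_x],n_y]=c_x^\dagger c_y$ for neighbouring sites. Finally, $\mathcal B_0$ is norm dense in $\mathcal B$. ∎

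**(C)** *If $\omega$ is minimal and $0\le\psi\le\omega$, then $\psi(X_\uparrow\bar X_\downarrow)\ge0$ for all $X\in\mathcal B$.*

*Proof.* It suffices to take $X$ local. Let $\rho_Q,\sigma_Q$ be the matrices of $\omega$. By (8), the vector $\sigma_Q^{1/2}$ has energy $E_0(Q)+O(R^{d-1})$. Average its state over translations and take a limit point $\omega'$ as $R\to\infty$. This state is minimal and agrees with $\omega$ on all $Y_\downarrow$, $Y\in\mathcal B_0$.

Statement (A) for $(\omega+\omega')/2$ allows us to apply (B) to $\omega-\omega'$. The ideal contains $1$, so it is all of $\mathcal B$. Therefore

$$\omega(X_\uparrow\bar X_\downarrow)=\omega'(X_\uparrow\bar X_\downarrow)\ge\inf_Q\|X\|^2_{\sigma_Q}.$$

Exchanging the spins gives the same bound with $\rho_Q$. Apply (7) to $\psi$ and to $\omega-\psi$, use superadditivity, and let $Q$ grow. This yields

$$|\psi(X_\uparrow\bar X_\downarrow)|+|(\omega-\psi)(X_\uparrow\bar X_\downarrow)|\le\omega(X_\uparrow\bar X_\downarrow).$$

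The two numbers inside the moduli add up to the right side, so both are nonnegative. ∎

**(D)** *In a minimal ensemble, a.s., $\varphi(X_\uparrow\bar X_\downarrow)>0$ for every $X=\sum M_{xy}c_x^\dagger c_y+\mathrm{const}$ with $M\ne0$ of finite rank.*

*Proof.* Apply (C) to $\psi=\mathbb E[1_F\,\varphi]$ for arbitrary events $F$. By separability, the form $\varphi(X_\uparrow\bar Y_\downarrow)$ is a.s. positive semidefinite. The bounds in (A) for $\mathbb E\varphi$ are summable, so (B) applies a.s. to $\varphi$.

Suppose $\varphi(X_\uparrow\bar X_\downarrow)=0$. Then $X\in\mathcal N_\varphi$. The finite-rank matrices $M'$ with $\sum M'_{xy}c_x^\dagger c_y\in\mathcal N_\varphi$ form a Lie ideal, and it is nonzero because it contains the commutators with $M$. By simplicity of $\mathfrak{sl}_n$, it contains every traceless matrix of finite rank. Thus $\varphi(c^\dagger_{x\uparrow}c_{y\uparrow})=0$ for all $x\ne y$. The same holds for spin down, because the form is Hermitian.

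The vanishing of all these expectations is a translation-invariant event. If it had positive probability, the conditional energy density would be at least $-g$ on it and at least $e_0$ on its complement. By (6), this contradicts minimality. ∎

*Conditioning.* Suppose now that (a) fails. Then along a sequence $\ell\to\infty$ there are cuts and vectors with

$$D(P)\ge\delta L,\qquad S_P(\Phi)=o(L),\qquad\langle H\rangle_\Phi=E_0+o(L).\tag{9}$$

We modify $(P,\Phi)$ by two random operations. Both preserve every $\tau_x$, and both preserve the last two properties in the mean.

The first operation removes long-range pairing order. Put $\Delta_x=c_{x\downarrow}c_{x\uparrow}$. The pseudospin $\boldsymbol\eta_x$ is defined by $\eta_x^1-i\eta_x^2=(-1)^x\Delta_x$ and $\eta_x^3=(n_{x\uparrow}+n_{x\downarrow}-1)/2$. Its rotations are on-site Bogoliubov transformations, and a uniform rotation is a symmetry of $H$ [13]. Let $\mathbf N_x=(-1)^x\boldsymbol\eta_x$. A set used as a subscript denotes the average over that set.

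Let $a_\ell(j)$ be the average of $\langle\mathbf N_b^2\rangle_\Phi$ over the dyadic cubes $b\subset\Lambda$ of side $2^j$. Along a subsequence, $a_\ell(j)\to a(j)$ for all $j$. For a larger dyadic cube $B$,

$$\mathrm{avg}_{b\subset B}\,(\mathbf N_b-\mathbf N_B)^2=\mathrm{avg}_{b\subset B}\,\mathbf N_b^2-\mathbf N_B^2,\tag{10}$$

so $a(j)$ decreases to a limit $a$. Choose $J=J(\ell)\to\infty$ so slowly that $2^J/\ell\to0$ and $a_\ell(J)\to a$.

In each dyadic cube $B$ of side $2^J$, choose at random three disjoint groups of $k=\lfloor|B|^{1/2}\rfloor$ sites. Measure $N^\mu_x$ on the $\mu$-th group, and let $m_B^\mu$ be the mean outcome. Up to $O(k/|B|)$ in norm, $N_B^\mu$ equals an operator that commutes with everything measured. The sampling variance is $O(1/k)$. Hence $\mathbb E\langle(\mathbf N_B-\mathbf m_B)^2\rangle\to0$ after the measurement. For fixed $j$, the mean expectation of (10) changes by $o(1)$, since a vanishing fraction of the sites is touched.

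Next rotate the pseudospin in each $B$ so that $\mathbf m_B$ points along the third axis, and transform $P$ along with $\Phi$. In the resulting state,

$$\limsup_{\ell\to\infty}\ \mathbb E\,\mathrm{avg}_b\big\langle(N_b^1)^2+(N_b^2)^2\big\rangle\le2\,[a(j)-a].\tag{11}$$

The measurements cost energy $o(L)$ in the mean, and the rotations cost $O(L/2^J)$. The rotations do not change the entropy or the weights $\tau_x$.

To control the entropy under the measurements, restrict the range of $P$ to the vectors orthogonal to all measured sites, dropping one more dimension if needed to keep the rank even. The rank falls by $o(L)$. By subadditivity and the Araki–Lieb inequality, this changes the entropy of any state by $o(L)$. The measurements commute with the smaller algebra, so by concavity they do not increase its mean entropy. Thus $\mathbb ES_P=o(L)$ still holds.

The second operation removes the correlations across the cut. Put $\alpha_i=\gamma(Pe_i)$ and $\beta_i=\gamma_i-\alpha_i$. A *pattern* is a monomial of degree 2, 4 or 6 in the $\beta_i$, with indices at fixed offsets from two sites $x$ and $y$. Fix a probability distribution of full support on the countably many patterns.

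In one step, draw a pattern and two independent uniform sites $x,y$. Let $h$ be half the real or half the imaginary part of the monomial, with equal probabilities, and set $h=0$ if an index falls outside $\Lambda$. Perform the measurement with Kraus operators $[(1\pm h)/2]^{1/2}$.

These operators are even and commute with $\mathcal A_P$. Let $q_\pm$ be the outcome probabilities, and let $\varrho,\varrho_\pm$ be the states of $\mathcal A_P$ before and after the measurement. By Pinsker's inequality, the mean decrease of $S_P$ is

$$\sum_\pm q_\pm S(\varrho_\pm\|\varrho)\ \ge\ \tfrac12\sup_{A\in\mathcal A_P,\ \|A\|\le1}|\langle Ah\rangle-\langle A\rangle\langle h\rangle|^2.\tag{12}$$

Let $T=\lceil\sqrt{L(1+\mathbb ES_P)}\,\rceil=o(L)$. The entropy is nonnegative, so at one of the first $T$ steps the mean of (12) is at most $\mathbb ES_P/T\to0$. Stop just before that step.

By (4) and the power series of the square root, each step changes the mean of a sum $\hat O$ of local even terms by $O(1)$. The energy density and (11) are therefore unaffected.

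Let $A_x$ be a monomial in the $\alpha$'s and $B_x$ a monomial in the $\beta$'s, at fixed offsets from $x$ and of total degree 2 or 4. If both are even, (12) gives

$$\mathbb E\,\mathrm{avg}_x|\langle A_xB_x\rangle-\langle A_x\rangle\langle B_x\rangle|\to0.\tag{13}$$

If both are odd, choose phases that make all $\langle A_xB_x\rangle$ nonnegative. The Cauchy–Schwarz inequality then gives

$$\big(\mathrm{avg}_x|\langle A_xB_x\rangle|\big)^2\le\mathrm{avg}_{x,y}|\langle A_x^\dagger A_y\,B_x^\dagger B_y\rangle|.$$

By (12), the right side equals $\mathrm{avg}_{x,y}|\langle A_x^\dagger A_y\rangle\langle B_x^\dagger B_y\rangle|$ up to an error of vanishing mean. One of $A,B$ is linear, and the matrices $\langle\alpha_i\alpha_j\rangle$ and $\langle\beta_i\beta_j\rangle$ have norm at most 2. This average is therefore $O(L^{-1/2})$, and (13) holds in the odd case too.

*Limit Ensemble.* Choose the origin uniformly in $\Lambda$, and record the expectations of all monomials in the $\gamma_i$ and $\alpha_i$. These data lie in a countable product of discs, so their laws converge along a subsequence. The limit is a random even state $\varphi$, with translation-invariant law, on operators satisfying

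$$\{\gamma_i,\gamma_j\}=2\delta_{ij},\qquad\{\alpha_i,\gamma_j\}=\{\alpha_i,\alpha_j\}=2p_{ij}.$$

Here $p$ is the random entrywise limit of $P$. It satisfies $0\le p\le1$, but it is not yet known to be a projection, since part of $Pe_i$ may escape to infinity. That part is represented by

$$r(f)=\alpha(f)-\gamma(pf),\qquad r_i=r(e_i).$$

The $r_i$ anticommute with all $\gamma_j$, and $\{r_i,r_j\}=2(p-p^2)_{ij}$, so $\|r_i\|\le1$.

On the algebra of the $\gamma_i$, $\varphi$ is a minimal ensemble. Let $\omega$ be its mean. Tile a cube $Q$ of side $R$ by dyadic cubes of side $2^j$, up to a fraction $O(2^j/R)$. Convexity and (11) give $\limsup_R\omega(\Delta_Q^\dagger\Delta_Q)\le4[a(j)-a]$ for every $j$. Hence

$$\lim_{R\to\infty}\mathrm{avg}_{x,y\in Q}\ \omega(\Delta_x^\dagger\Delta_y)=0.\tag{14}$$

**(E)** *Let $Z$ be a monomial in the $c_{y\downarrow},c^\dagger_{y\downarrow}$, and let $\xi$ be a product of at most two $r_i$, possibly none. Then $\varphi(\xi\,c_{x\uparrow}Z)=0$ a.s.*

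*Proof.* Let $O_x=\xi_xc_{x\uparrow}Z_x$ be the translates, and choose phases with $\zeta_x\varphi(O_x)=|\varphi(O_x)|$. The Cauchy–Schwarz inequality gives

$$\big(\mathbb E|\varphi(O_0)|\big)^2\le\mathrm{avg}_{x,y\in Q}\ \mathbb E\,\varphi\big(\Theta_{xy}\;c^\dagger_{x\uparrow}c_{y\uparrow}\;Z_x^\dagger Z_y\big),\qquad\Theta_{xy}=\bar\zeta_x\zeta_y\,\xi_x^\dagger\xi_y .$$

The contraction $\Theta_{xy}$ commutes with all $\gamma_i$. It is a combination, with coefficients $\pm1,\pm i$, of the four positive contractions $(1\pm\mathrm{Re}\,\Theta_{xy})/2$ and $(1\pm\mathrm{Im}\,\Theta_{xy})/2$. Each of these defines a functional $0\le\psi\le\omega$.

Put $X=c_x^\dagger c_y$, so that $X_\uparrow\bar X_\downarrow=\Delta_x^\dagger\Delta_y$. The operator $Z_x^\dagger Z_y$ conserves particle number, so it equals $\bar Y_\downarrow$ for some $Y\in\mathcal B_0$ with $\|Y\|\le1$. By (C), applied to $\psi$ and to $\omega-\psi$,

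$$|\psi(X_\uparrow\bar Y_\downarrow)|^2\le\psi(X_\uparrow\bar X_\downarrow)\,\psi(Y_\uparrow\bar Y_\downarrow)\le\omega(\Delta_x^\dagger\Delta_y).$$

By (14) and Jensen's inequality, the average tends to zero. ∎

Taking adjoints gives (E) with $c^\dagger_{x\uparrow}$. Both $H$ and $\Delta_x$ are invariant under spin rotations, so (E) holds for each quantization axis, and by continuity a.s. for all axes at once. This has two consequences.

First, the two- and four-point functions of the $\gamma_i$ vanish when an odd number of their arguments have spin up along an axis $\mathbf n$. They are therefore invariant under the sign change of those modes, which acts on spin as $-\mathbf n\cdot\boldsymbol\sigma$. Products of two such matrices exhaust $SU(2)$, so these functions are invariant under all spin rotations.

Second,

$$\varphi(r\gamma)=0,\qquad\varphi(r\gamma\gamma\gamma)=0,\qquad\varphi(rr'\gamma_\uparrow\gamma_\downarrow)=0,\tag{15}$$

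where an arrow indicates the spin of a linear operator. Only the middle identity with three equal spins needs a comment. Write it as a trilinear form $F$. We know that $F(\downarrow,\uparrow,\uparrow)=0$ in every frame. Differentiating under a real rotation of the two spins gives $F(\uparrow,\uparrow,\uparrow)=F(\downarrow,\downarrow,\uparrow)+F(\downarrow,\uparrow,\downarrow)=0$. The all-down case is the same.

*Indecomposability.* For operators linear in the $\gamma_i$ and $r_i$, define the cumulant

$$\kappa(1,2,3,4)=\varphi(1234)-\varphi(12)\varphi(34)+\varphi(13)\varphi(24)-\varphi(14)\varphi(23).$$

It is totally antisymmetric. By (13), it vanishes a.s. whenever one argument is an $\alpha$ and another is a $\beta$. In particular $\kappa(\alpha(f_1),\gamma(f_2),\cdot,\cdot)=\kappa(\gamma(f_1),\alpha(f_2),\cdot,\cdot)$.

We now write $f$ for $\gamma(f)$ and allow complex $f$. Removing the $r$'s by means of (15), we obtain

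$$\kappa(pf_1,f_2,f_3,f_4)=\kappa(f_1,pf_2,f_3,f_4),\tag{16}$$

$$\kappa(pf_1,(1-p)f_2,f_3,f_4)=0\quad\text{if }f_3\text{ has spin up and }f_4\text{ has spin down.}\tag{17}$$

The bounded operators that satisfy (16) in place of $p$ form a linear space $\mathcal C$. This is the analogue for $\kappa$ of Harrison's centre of a form [14]. We show that a.s. $\mathcal C$ contains only scalars.

Let $V_1,V_2,V_3,V_4$ be the closed spans of the $c^\dagger_{x\uparrow}$, $c_{x\uparrow}$, $c^\dagger_{x\downarrow}$ and $c_{x\downarrow}$, respectively. A tilde conjugates the coefficients and turns spin up into spin down, so it maps $V_1$ onto $V_3$ and $V_2$ onto $V_4$. Apply (D) to $X_\uparrow=\sum_m[u_mv_m-\varphi(u_mv_m)]$. The two-point functions between opposite spins vanish, so

$$\sum_{m,n}\kappa(u_m,v_m,\tilde u_n,\tilde v_n)>0\quad\text{for every finite sum}\quad0\ne\sum_mu_m\otimes v_m\in V_1\otimes V_2 .\tag{18}$$

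The space $\mathcal C$ is invariant under conjugation by the symmetries of $\kappa$. Take $q\in\mathcal C$ and average it over the spin rotations about the $z$ axis. The result is $q'+q''$, where $q'$ preserves each $V_i$, while $q''$ interchanges $V_1$ with $V_4$ and $V_2$ with $V_3$. The sign change of the up modes fixes $q'$ and reverses $q''$. Hence both belong to $\mathcal C$.

By (16) and antisymmetry, $\kappa(f,q''f,\cdot,\cdot)=0$. Suppose $f\in V_i$ and $q''f\ne0$. Then $\{f,q''f\}$ is of the form $\{v,\tilde u\}$ or $\{u,\tilde v\}$, with nonzero $u\in V_1$ and $v\in V_2$. This contradicts $\kappa(u,v,\tilde u,\tilde v)>0$. Thus $q''=0$.

Next, (16) and (18) give $q'u\otimes v=u\otimes q'v$ for all $u\in V_1$, $v\in V_2$. So $q'$ equals one scalar $\lambda$ on $V_1\oplus V_2$. Then $\kappa(u,(q'-\lambda)f,\cdot,\cdot)=0$ for all $u\in V_1$ and all $f$. By (18), $q'=\lambda$ on $V_3$ and $V_4$ as well.

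The same argument applies to the $x$ and $y$ axes. Under spin rotations, $q$ splits into a spin-0 part $q_0$ and a spin-1 part $q_1$. The sum of its three axial averages is $3q_0+q_1$, and we have shown that this sum is a scalar. Therefore $q_1=0$ and $q$ is a scalar.

In particular $p=\lambda\mathbb 1$. Equation (17), with the arguments $(u,\tilde u,v,\tilde v)$, gives $\lambda(1-\lambda)=0$. So a.s. $p=0$ or $p=\mathbb 1$. In either case the terms of Eq. (2) for the bonds at the origin vanish. The origin was uniform in $\Lambda$, so $D(P)/L\to0$ along the subsequence. This contradicts (9) and proves (a). ∎

*Real and Reciprocal Lattices.* We return to the decompositions of Ref. [1], with periodic boundaries and $\Phi$ a ground state.

Let $A$ be any set of momentum modes, possibly depending on spin, that contains a fraction $\nu$ of all modes. Then $\tau_x=\nu$ and $D=2d\,\nu(1-\nu)L$. For $\delta\le\nu\le1-\delta$ and large $\ell$,

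$$c(d,U,\delta)\,L\le S_A\le L\ln2,\tag{19}$$

uniformly in $A$. This covers the Fermi sea, shells of fixed width, the right movers of a chain, and the set of all spin-up modes. At $U=0$ there is a ground state with $S_A=0$ for every $A$, so the hypothesis $U\ne0$ is necessary.

By (3), the bound persists, with $c/2$, for every state whose energy per site is within $c/2$ of the minimum. A momentum-space matrix product state of that accuracy therefore needs bond dimension at least $e^{cL/2}$. This holds for every ordering of the modes, even in one dimension. In any other basis, an exponential bound holds at every bond whose cut has extensive area.

The local entanglement of Ref. [1] is controlled as well. Take any orbital basis, given by a unitary matrix $(u_{kx})$, and let $\rho_k$ be the $4\times4$ density matrix of orbital $k$. Put each orbital in $A$ independently with probability $1/2$. The mean of each bond term in Eq. (2) is

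$$\tfrac12-\tfrac12\sum_k|u_{kx}|^2|u_{ky}|^2\ \ge\ \tfrac12-\tfrac18\sum_k\big(|u_{kx}|^2+|u_{ky}|^2\big)=\tfrac14 .$$

Some $A$ therefore has $D\ge dL/4$. By subadditivity and (3), $L^{-1}\sum_kS(\rho_k)\ge c(d,U)>0$ for large $\ell$, uniformly over the whole group $U(L)$ of decompositions.

*Conclusions.* In the Hubbard dimer, the interaction entangles the two momentum modes. On a large half-filled lattice, any nonzero interaction produces extensive entanglement across every cut of extensive area, whatever the choice of modes. The remaining cuts approach regions of the real lattice with small boundary, and across them even product states reach the ground-state energy density.

The constant $c$ comes from a compactness argument, so the proof does not give its dependence on $U$. Part (b) concerns low-energy states and is not an area law for the exact ground state. Half filling enters through spin reflection and the pseudospin symmetry, and the doped model is not covered.

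---

[1] P. Zanardi, Phys. Rev. A **65**, 042101 (2002).

[2] S.-J. Gu, S.-S. Deng, Y.-Q. Li and H.-Q. Lin, Phys. Rev. Lett. **93**, 086402 (2004); D. Larsson and H. Johannesson, Phys. Rev. Lett. **95**, 196406 (2005).

[3] T. Xiang, Phys. Rev. B **53**, R10445 (1996).

[4] C. Krumnow, L. Veis, Ö. Legeza and J. Eisert, Phys. Rev. Lett. **117**, 210402 (2016); M. A. Werner, G. Friesecke, A. Menczer, K. Kapás and Ö. Legeza, arXiv:2609.11811.

[5] G. Ehlers, J. Sólyom, Ö. Legeza and R. M. Noack, Phys. Rev. B **92**, 235116 (2015).

[6] V. Balasubramanian, M. B. McDermott and M. Van Raamsdonk, Phys. Rev. D **86**, 045014 (2012). For single fermionic modes see T.-C. L. Hsu, M. B. McDermott and M. Van Raamsdonk, arXiv:1210.0054.

[7] M. O. Flynn, L.-H. Tang, A. Chandran and C. R. Laumann, Phys. Rev. B **107**, L081109 (2023).

[8] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[9] B. Fauseweh, *Absence of superconductivity in the half-filled Hubbard model*, arXiv:2612.34872.

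[10] D. Weingarten, Phys. Rev. Lett. **51**, 1830 (1983); C. Vafa and E. Witten, Nucl. Phys. B **234**, 173 (1984).

[11] P. Raghavendra and N. Tan, Proc. SODA 2012; F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **342**, 47 (2016).

[12] E. H. Lieb, Adv. Math. **11**, 267 (1973); A. Uhlmann, Commun. Math. Phys. **54**, 21 (1977).

[13] C. N. Yang and S. C. Zhang, Mod. Phys. Lett. B **4**, 759 (1990).

[14] D. K. Harrison, J. Algebra **35**, 123 (1975).
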